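\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{cite}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\OS}{\Omega\mathrm{S}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Robust shadowing without structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shadowing property under $C^r$-small perturbations, $r\ge 2$. On every closed manifold of dimension at least three we construct a $C^2$-open set of diffeomorphisms which all have the shadowing property and none of which is conjugate to a structurally stable one. In every dimension at least four we obtain a $C^2$-open set of vector fields with the standard shadowing property and without structurally stable elements. We also show that, for $\Omega$-stable diffeomorphisms, $C^r$-robust shadowing is described by a transversality condition of second order.
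\end{abstract}
\textbf{keywords:} shadowing, structural stability, vector field, heteroclinic tangency, $C^r$ topology.

\section{Introduction}

A dynamical system has the shadowing property if each of its sufficiently precise approximate trajectories stays near an exact one (see the monograph \cite{PilBook}). Structurally stable systems have this property. The converse is false, and a large part of the theory is devoted to additional assumptions under which it becomes true.

One such assumption is a Lipschitz estimate for the precision of shadowing \cite{PTLip, PPT}. The other two are robustness and genericity. Sakai proved that the $C^1$-interior of the set of diffeomorphisms with the shadowing property is the set of structurally stable diffeomorphisms \cite{Sak94}. Lee and Sakai proved the corresponding statement for vector fields without rest points \cite{LeeSak}. Abdenur and D\'{\i}az conjectured that a $C^1$-generic diffeomorphism with the shadowing property is structurally stable, and proved this for tame diffeomorphisms, in particular for $\Omega$-stable ones \cite{AD}.

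Rest points make the picture more complicated. A vector field with $C^1$-robust oriented shadowing is $\Omega$-stable \cite{GLT}, but Pilyugin and Tikhomirov found one which is not structurally stable \cite{PilTikh}. Their example has a tangency between the invariant manifolds of two rest points, which disappears under a generic perturbation. Tikhomirov used a similar tangency to show that the oriented and standard shadowing properties differ \cite{Tikh}. His vector field is only of class $C^1$, and he asked whether this is essential. Examples of class $C^\infty$ were recently given in \cite{JOR}.

The same question about smoothness applies to the results on robust and generic shadowing. Their proofs flatten or bend invariant manifolds by perturbations which are small only in the $C^1$ topology. Is the connection with structural stability still valid in the $C^r$ topology for $r\geq 2$?

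In the present paper we show that it is not, and in a strong sense. There are $C^2$-open sets in which every system has the shadowing property and no system is structurally stable. Hence the theorems of Sakai and of Lee and Sakai, as well as the theorem and the conjecture of Abdenur and D\'{\i}az, have no $C^r$ analogues for any $r\ge2$. To our knowledge no such open sets were known before. We then find the condition which replaces strong transversality for $\Omega$-stable diffeomorphisms. At every tangency, the differences of the second fundamental forms of the stable and unstable manifolds must be sufficiently indefinite.

Let us indicate the sources of the ideas. Persistent tangency between the unstable manifold of a saddle and the stable foliation of an attractor goes back to Smale and Williams \cite{Sm66, Wil}. Tangencies of saddle type were studied in bifurcation theory \cite{DNP, KS}. It is known that Axiom A diffeomorphisms with suitable topologically transverse intersections have the shadowing property, see \cite{Sak95, PP, Mur}; Theorem \ref{thmCrit}(i) below is a statement of this kind. Our inequality between index and corank appears in geometric control theory as a sufficient condition for a map to be open \cite[Chapter 20]{AS}, and we use a lemma from there.

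Section \ref{secDef} contains the definitions and the results. Auxiliary statements are collected in Section \ref{secAux}. The open sets are constructed in Section \ref{secConstr}. In Section \ref{secSuff} we prove that second-order transversality gives shadowing, and in Section \ref{secNec} that it is necessary for robust shadowing. The auxiliary statements are proved in the Appendix.

\section{Definitions and main results}\label{secDef}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $m$. For a set $\mathcal A$ of diffeomorphisms we denote by $\Int^r(\mathcal A)$ the interior of $\mathcal A\cap\Diff^r(M)$ in the $C^r$ topology.

A sequence $\{y_k\}_{k\in\ZZ}$ is a \textit{$d$-pseudotrajectory} of a diffeomorphism $f$ if $\dist(y_{k+1},f(y_k))<d$ for all $k$. We say that $f$ has \textit{the shadowing property}, and write $f\in\Sh$, if for every $\ep>0$ there is $d>0$ such that for every $d$-pseudotrajectory some point $x$ satisfies
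$$
\dist(y_k,f^k(x))<\ep,\quad k\in\ZZ.
$$

For a vector field with flow $\phi$, a $d$-pseudotrajectory is a map $g:\RR\to M$ with $\dist(g(t+\tau),\phi(\tau,g(t)))<d$ for $t\in\RR$, $|\tau|<1$. The field has \textit{the oriented shadowing property} if for every $\ep>0$ there is $d>0$ such that every $d$-pseudotrajectory satisfies $\dist(g(t),\phi(h(t),x))<\ep$, $t\in\RR$, for some point $x$ and some increasing homeomorphism $h$ of $\RR$. It has \textit{the standard shadowing property} if, in addition, all difference quotients of $h$ can be taken in $(1-\ep,1+\ep)$.

We call a diffeomorphism \textit{$\Omega$-stable}, and write $f\in\OS$, if it satisfies Axiom A and has no cycles. Equivalently, its chain recurrent set is hyperbolic; this set then coincides with the nonwandering set $\Omega$. The set $\OS$ is $C^1$-open. If $f\in\OS$ is of class $C^r$, then every $x\in M$ has stable and unstable manifolds $W^s(x)$, $W^u(x)$ of class $C^r$. We denote by $E^s(x)$, $E^u(x)$ their tangent spaces at $x$, and by $W^s_{loc}(x)$, $W^u_{loc}(x)$ small discs around $x$ in these manifolds. Local invariant manifolds of points of $\Omega$ depend continuously, in the $C^r$ topology, on the point and on $f$. For these facts see \cite{Shub, Katok}.

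Unless stated otherwise, structural stability means $C^1$ structural stability. It is equivalent to $\Omega$-stability together with \textit{strong transversality}: $E^s(x)+E^u(x)=T_xM$ for all $x$ (see \cite{Mane}, and \cite{Hay} for flows).

\begin{thm}\label{thmMain}
Let $m\ge3$. There exist a $C^\infty$ diffeomorphism of $M$ and its neighborhood $\Uu$ in $\Diff^2(M)$ such that
\begin{itemize}
\item[(i)] every $g\in\Uu$ has the shadowing property;
\item[(ii)] no $g\in\Uu$ is topologically conjugate to a structurally stable diffeomorphism;
\item[(iii)] for $2\le r\le\infty$, no $g\in\Uu\cap\Diff^r(M)$ is $C^r$ structurally stable.
\end{itemize}
\end{thm}

\begin{thm}\label{thmFlow}
Let $m\ge3$. On $M\times S^1$ there is a $C^\infty$ vector field without rest points such that all $C^2$-close vector fields have the standard shadowing property and are not structurally stable.
\end{thm}

Let us describe the condition behind these examples. For an $\Omega$-stable $C^2$ diffeomorphism put
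$$
K(x)=E^s(x)\cap E^u(x),\qquad C(x)=\{\xi\in T_x^*M:\ \xi=0\mbox{ on }E^s(x)+E^u(x)\}.
$$
We call $c(x)=\dim C(x)$ the \textit{corank} of $x$, and say that $x$ is a \textit{tangency point} if $c(x)>0$. Tangency points are wandering. Note that
\begin{equation}\label{eqDim}
\dim E^u(x)-\codim E^s(x)=\dim K(x)-c(x).
\end{equation}
For $v\in K(x)$ take $C^2$ curves $\gamma_s$ in $W^s_{loc}(x)$ and $\gamma_u$ in $W^u_{loc}(x)$ which pass through $x$ at time $0$ with velocity $v$. For $\xi\in C(x)$ put, in any chart,
$$
H_\xi(v)=\xi\bigl(\gamma_u''(0)-\gamma_s''(0)\bigr).
$$
This is a quadratic form on $K(x)$ which depends neither on the curves nor on the chart. At a tangency point let $\nu(x)$ be the minimum, over nonzero $\xi\in C(x)$, of the positive index of inertia of $H_\xi$. The same definitions apply, for any $C^2$ diffeomorphism, to a point of intersection of stable and unstable manifolds of hyperbolic periodic points.

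We say that an $\Omega$-stable $C^2$ diffeomorphism satisfies \textit{the second-order transversality condition}, and write $f\in\Tt$, if at every tangency point
\begin{equation}\label{eqT}
\nu(x)\ge c(x).
\end{equation}
For $c(x)=1$ this means that $H_\xi$ takes both signs. Since $H_{-\xi}=-H_\xi$, inequality \eqref{eqT} implies
\begin{equation}\label{eqK}
\dim K(x)\ge 2c(x).
\end{equation}

A \textit{broken trajectory} is a finite sequence of wandering points $x_1,\dots,x_l$ such that the $\omega$-limit set of $x_i$ and the $\alpha$-limit set of $x_{i+1}$ lie in the same basic set.

\begin{thm}\label{thmCrit}
\begin{itemize}
\item[(i)] $\Tt\subset\Sh$.
\item[(ii)] $\Int^r(\Sh)\cap\OS=\Int^r(\Tt)$ for every $2\le r\le\infty$.
\item[(iii)] Let $f$ be an $\Omega$-stable $C^2$ diffeomorphism. Assume that
$$
\nu(x_i)\ge c(x_1)+\dots+c(x_l)
$$
for every broken trajectory $x_1,\dots,x_l$ and every tangency point $x_i$ on it. Then $f\in\Int^2(\Tt)$.
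\end{itemize}
\end{thm}

In low dimensions the description involves only the diffeomorphism itself.

\begin{cor}\label{corLow}
Let $f$ be an $\Omega$-stable $C^r$ diffeomorphism, $2\le r\le\infty$. If $m\le2$, then $f\in\Int^r(\Sh)$ if and only if $f$ is structurally stable. If $m=3$, then $f\in\Int^r(\Sh)$ if and only if at every tangency point $W^s(x)$ and $W^u(x)$ are surfaces and $H_\xi$ has signature $(1,1)$.
\end{cor}

The next statement does not assume $\Omega$-stability.

\begin{cor}\label{corPalis}
For $2\le r\le\infty$, a diffeomorphism in $\Int^r(\Sh)$ has neither homoclinic tangencies nor heterodimensional cycles of hyperbolic periodic points.
\end{cor}

\begin{remark}
Palis conjectured that every diffeomorphism can be $C^r$-approximated by $\Omega$-stable ones or by ones with a homoclinic tangency or a heterodimensional cycle \cite{Palis}. If this is true, then by Corollary \ref{corPalis} and Theorem \ref{thmCrit} the set $\Int^r(\Tt)$ is open and dense in the whole of $\Int^r(\Sh)$. We cannot prove this unconditionally. Note also that our examples satisfy Axiom A, and that they do not affect the conjecture of Abdenur and D\'{\i}az in the $C^1$ topology.
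\end{remark}

\begin{remark}\label{remHolder}
The smoothness threshold $r=2$ is sharp in the following sense. If an $\Omega$-stable $C^2$ diffeomorphism is not structurally stable, then for every $\alpha<1$ it is a $C^{1+\alpha}$ limit of diffeomorphisms without the shadowing property. This is proved at the end of Section~\ref{secNec}.
\end{remark}

\section{Auxiliary statements}\label{secAux}

Given a pseudotrajectory $\{y_k\}$ of $f$ with small $d$, we write
$$
f_k=\exp_{y_{k+1}}^{-1}\circ f\circ\exp_{y_k},\qquad A_k=Df_k(0).
$$
Tangent spaces at nearby points are identified by parallel transport.

Let $f\in\OS$ and $y_k=f^k(x)$. For $v\in T_xM$ and $\xi\in T^*_xM$ put $v_k=Df^k(x)v$ and $\xi_k=\xi\circ (Df^k(x))^{-1}$. Hyperbolicity on the two semitrajectories shows that $\{v_k\}$ is bounded if and only if $v\in K(x)$, and that $\{\xi_k\}$ is bounded if and only if $\xi\in C(x)$. These bounded sequences decay exponentially as $|k|\to\infty$.

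\begin{lem}\label{lemSeries}
If $f\in\OS$ is of class $C^2$, $v\in K(x)$ and $\xi\in C(x)$, then
$$
H_\xi(v)=\sum_{k\in\ZZ}\xi_{k+1}\bigl(D^2f_k(0)(v_k,v_k)\bigr).
$$
\end{lem}

\begin{lem}\label{lemZero}
A tangency point $x$ satisfying \eqref{eqT} is a limit of points of transverse intersection of $W^s_{loc}(x)$ and $W^u_{loc}(x)$.
\end{lem}

Let $y^n=\{y^n_k\}$ be $d_n$-pseudotrajectories of $f\in\OS$ with $d_n\to0$. We say that they \textit{converge to a broken trajectory} $x_1,\dots,x_l$, where $l=0$ is allowed, if there are integers $t_i=t_i(n)$ such that
$$
t_{i+1}-t_i\to+\infty,\qquad y^n_{t_i}\to x_i,
$$
and $\dist(y^n_{k_n},\Omega)\to0$ whenever $|k_n-t_i|\to\infty$ for all $i$. In this case we can choose integers $R_n\to\infty$ so slowly that the intervals $|k-t_i|\le R_n+1$ are disjoint and
\begin{equation}\label{eqR}
\max_i\max_{|k|\le R_n+1}\dist\bigl(y^n_{t_i+k},f^k(x_i)\bigr)\to0.
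\end{equation}

\begin{lem}\label{lemBroken}
If $f\in\OS$ and $d_n\to0$, then every sequence of $d_n$-pseudotrajectories has a subsequence converging to a broken trajectory.
\end{lem}

Assume that $y^n$ converge to $x_1,\dots,x_l$, and that $g_n\to f$ in $C^1$. Let $A^n_k$ be the operators $A_k$ constructed from $g_n$ and $y^n$. Fix complements $N_i$ of $E^s(x_i)+E^u(x_i)$ in $T_{x_i}M$. Consider bounded sequences $v_k,\mu_k\in T_{y^n_k}M$ such that $\mu_{t_i}\in N_i$ and $\mu_k=0$ for all other $k$, and put
$$
L_n(v,\mu)_k=v_k-A^n_{k-1}v_{k-1}-\mu_k .
$$

\begin{lem}\label{lemLin}
There is $C>0$ such that the following holds for all large $n$.
\begin{itemize}
\item[(i)] Every summable sequence of covectors $\xi_k\in T^*_{y_k^n}M$ satisfies
$$
\sum_k|\xi_k|\le C\Bigl(\sum_k|\xi_k-\xi_{k+1}A^n_k|+\sum_i\bigl|\xi_{t_i}|_{N_i}\bigr|\Bigr).
$$
\item[(ii)] For every bounded sequence $w$ the equation $L_n(v,\mu)=w$ has a solution with $\|v\|_\infty,\|\mu\|_\infty\le C\|w\|_\infty$.
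\end{itemize}
\end{lem}

A hyperbolic periodic point is \textit{nonresonant} if none of its multipliers is a product of two or more multipliers (repetitions are allowed). For a $C^\infty$ diffeomorphism, the return map near such a point is linear in a suitable $C^\infty$ chart \cite{Stern}.

\begin{lem}\label{lemPert}
Let $f\in\Diff^r(M)$, $2\le r\le\infty$, and let $x$ be a tangency point. Assume that $f\in\OS$ or that $x$ lies on stable and unstable manifolds of hyperbolic periodic points. Let $j^s$, $j^u$ be the 2-jets of $W^s_{loc}(x)$, $W^u_{loc}(x)$ at $x$, and let $\mathcal V$ be a $C^r$-neighborhood of $f$.

Then for every 2-jet $j$ of a submanifold at $x$ which is close enough to $j^u$ there are a $C^\infty$ diffeomorphism $g\in\mathcal V$, hyperbolic periodic points $p$, $q$ of $g$ and a point $o\in W^s(p)\cap W^u(q)$ with the following properties. The point $p$ is nonresonant, and the pair of 2-jets of $W^s(p)$, $W^u(q)$ at $o$ is the image of $(j^s,j)$ under a local diffeomorphism.
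\end{lem}

The last lemma is a convenient form of the Plykin attractor.

\begin{lem}\label{lemPly}
For $m\ge3$ there are $\theta\in(0,1)$ and a $C^\infty$ diffeomorphism $F$ of $\RR^m$ such that
\begin{itemize}
\item[(i)] $F(x)=\theta x$ outside a compact set, and $F$ is joined to $\theta\id$ by an isotopy which is constant outside a compact set;
\item[(ii)] the chain recurrent set of $F$ consists of three hyperbolic fixed points and a hyperbolic attractor $\Lambda$ with stable manifolds of codimension one, and all stable and unstable manifolds of its points are transverse;
\item[(iii)] there is a nonempty open cone $\Gamma$ such that all points of $\Gamma$ far enough from the origin lie in the basin of $\Lambda$, and their stable manifolds are transverse to the radial direction.
\end{itemize}
\end{lem}

\section{Construction of the open sets}\label{secConstr}

In this section we deduce Theorems \ref{thmMain} and \ref{thmFlow} from items (i) and (iii) of Theorem \ref{thmCrit}.

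\begin{proposition}\label{propBase}
For $m\ge3$ there is a $C^\infty$ diffeomorphism $f_0$ of $M$ with the following properties.
\begin{enumerate}
\item[\textbf{(F1)}] It is structurally stable and isotopic to the identity.
\item[\textbf{(F2)}] It has hyperbolic fixed points $p$, $q$ and a hyperbolic attractor $\Lambda$. The manifolds $W^s(p)$, $W^u(q)$ and the stable manifolds of points of $\Lambda$ are hypersurfaces.
\item[\textbf{(F3)}] In a neighborhood $V$ of some wandering point $o$ there are coordinates $(y,z)\in\RR^{m-1}\times\RR$, centered at $o$, in which $W^s(p)=\{z=0\}$ and $W^u(q)=\{z=y_1\}$.
\item[\textbf{(F4)}] Points of $V\setminus W^u(q)$ lie in basins of sources. Points of $V$ with $z>0$ lie in the basin of a sink, and points with $z<0$ lie in the basin of $\Lambda$.
\item[\textbf{(F5)}] The stable manifold through a point with $z<0$ near $o$ contains the graph, passing through this point, of a function defined on a fixed neighborhood of $y=0$. These functions tend to zero in $C^2$ as $z\to0$.
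\end{enumerate}
\end{proposition}

\begin{proof}
Take a gradient Morse--Smale vector field on $M$ \cite{Sm61}. Replace it in a small ball around a sink by a rescaled copy of the field
\begin{equation}\label{eqCube}
\dot x_i=x_i-x_i^3,\quad i=1,\dots,m,
\end{equation}
on a large ball. Both fields point inward near the boundary sphere, so they can be glued in a shell. Connections between rest points of \eqref{eqCube} are transverse, since the system is a product. After a generic perturbation in the shell we obtain a Morse--Smale field without closed trajectories. Put
$$
q=(1,0,\dots,0),\qquad p=(1,\dots,1,0),\qquad \tau_\pm=(1,\dots,1,\pm1).
$$
The manifolds $W^u(q)$ and $W^s(p)$ are hypersurfaces, and they intersect along the set $\{1\}\times(0,1)^{m-2}\times\{0\}$. The two unstable separatrices of $p$ go to the sinks $\tau_\pm$. By transversality, the two stable separatrices of $q$ come from sources.

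Each equation in \eqref{eqCube} is smoothly linearizable near each of its zeros. Hence near $\tau_-$ the field has the form $\dot x=-2x$. The rays at $\tau_-$ whose trajectories do not come from sources form a proper closed subset of the sphere $S^{m-1}$. An isotopy of the sphere moves this subset into the cone $\Gamma$ of Lemma \ref{lemPly}. We realize the isotopy by adding a tangential component to the field in a small spherical shell around $\tau_-$. After that, all unstable manifolds of positive codimension which reach $\tau_-$ arrive along rays of $\Gamma$.

Take the time-$t$ map of this flow, where $e^{-2t}=\theta$, and replace it in a much smaller ball around $\tau_-$ by a rescaled copy of $F$. Denote the result by $f_0$. It is isotopic to the identity, and its chain recurrent set is hyperbolic. To check strong transversality it remains to consider trajectories which enter the last ball from outside. For such a trajectory the unstable manifold is either open or consists, near the ball, of rays of $\Gamma$. In the second case transversality follows from Lemma \ref{lemPly}(iii). This proves (F1) and (F2).

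Linearizing each coordinate near $p$, we get a chart in which
$$
f_0(s,z)=(\theta s,\theta^{-1/2}z),\quad s\in\RR^{m-1},\ z\in\RR,
$$
and the half-axes $z>0$ and $z<0$ lie in the basins of $\tau_+$ and $\Lambda$, respectively. Take $o=(s^0,0)\in W^u(q)\cap W^s(p)$ in this chart. Near $o$ we have $W^u(q)=\{s_1=0\}$, so the coordinates $y=s-s^0+(z,0,\dots,0)$, $z$ satisfy (F3). Points near $o$ outside $W^s(p)$ follow an unstable separatrix of $p$ in forward time. Points outside $W^u(q)$ follow a stable separatrix of $q$ in backward time. Since basins are open, (F4) holds.

Finally, the stable leaves of $\Lambda$ are transverse to the half-axis $z<0$. Near a fundamental segment of it they are graphs $z=\ell(s)$ of functions with uniformly bounded $C^2$ norms. The leaves near $o$ are their preimages, that is, the graphs of $\theta^{k/2}\ell(\theta^ks)$ with large $k$. This gives (F5).
\end{proof}

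By \cite[Lemma 8.2]{Mil} there is a smooth function $\varphi:\RR^{m-1}\to\RR$ which equals $y_1$ outside a compact set and has exactly two critical points $y^*$, $y^{**}$. They are nondegenerate, have Morse indices $m-2$ and $m-1$, and $\varphi(y^*)<\varphi(y^{**})$. Replacing $\varphi(y)$ by $\varphi(y_1+a,y_2,\dots)-a$, we may assume that
$$
\varphi(y^*)<0<\varphi(y^{**}).
$$
Since $m\ge3$, the form $D^2\varphi(y^*)$ is indefinite. Let $\chi$ be a compactly supported smooth function which equals $1$ on a large interval and has small derivative. Then
$$
h(y,z)=\bigl(y,\ z+\chi(z)(\varphi(y)-y_1)\bigr)
$$
is a compactly supported diffeomorphism, isotopic to the identity, which takes $\{z=y_1\}$ to the graph of $\varphi$. For small $\rho>0$ let $h_\rho(y,z)=\rho\, h(y/\rho,z/\rho)$. This diffeomorphism is supported in a ball $B\subset V$ of radius $O(\rho)$. Put
$$
f=h_\rho\circ f_0 .
$$

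\begin{proposition}\label{propEx}
If $\rho$ is small enough, then $f$ satisfies the assumption of Theorem \ref{thmCrit}(iii). Moreover, every $g$ which is $C^2$-close to $f$ has a tangency point at which the stable and unstable manifolds are hypersurfaces and $H_\xi$ has signature $(1,m-2)$ for some $\xi$.
\end{proposition}

\begin{proof}
The point $o$ is not chain recurrent. Hence there is an open set $U$ with $f_0(\overline U)\subset U$ such that $B\subset U\setminus f_0(\overline U)$ for small $\rho$. It follows that $f$ and $f_0$ have the same chain recurrent set and coincide near it, so $f\in\OS$. Every trajectory of $f$ meets $B$ at most once. Trajectories which miss $B$ contain no tangency points, by (F1). In $B$ the local stable manifolds of $f$ are those of $f_0$, and the local unstable manifolds of $f$ are the images under $h_\rho$ of those of $f_0$.

Use the rescaled coordinates $(y/\rho,z/\rho)$, in which $B$ is a fixed ball. By (F4), a tangency point in $B$ lies on the graph of $\varphi$ and in the half-space $z\le0$. By (F5), the stable leaves in this half-space become $C^2$-close to horizontal hyperplanes as $\rho\to0$.

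Fix a small closed ball $D$ around $y^*$ on which $\varphi<0$ and $D^2\varphi$ is close to $D^2\varphi(y^*)$. The only critical point of $\varphi$ in $\{\varphi\le0\}$ is $y^*$. Therefore, for small $\rho$, all tangency points in $B$ lie over $D$. At each of them the corank is $1$ and, for a suitable $\xi$, the form $H_\xi$ is close to $D^2\varphi(y^*)$. So it has signature $(1,m-2)$ and $\nu=1$. Such a point tends to the attractor $\Lambda$, and hence can only be the last point of a broken trajectory. This proves the first statement.

Now fix $\rho$ and let $g$ be $C^2$-close to $f$. Over $D$ the unstable manifold of the continuation of $q$ contains the graph of a function $\varphi_g$ which is $C^2$-close to $\varphi$. This graph lies in the basin of the continuation of $\Lambda$, and the stable leaves through its points are $C^2$-close to those of $f$. Let $\sigma_g(y)$ be the slope of the leaf at $(y,\varphi_g(y))$. The map $D\varphi_g-\sigma_g$ is continuous on $D$ and uniformly close to $D\varphi$, which has degree $\pm1$ there. Hence it has a zero, which gives a tangency point. Its form $H_\xi$ is again close to $D^2\varphi(y^*)$.
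\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Proposition \ref{propEx} and Theorem \ref{thmCrit}(i),(iii), a small $C^2$-neighborhood $\Uu$ of $f$ is contained in $\Tt\subset\Sh$. This proves (i).

For an $\Omega$-stable diffeomorphism $g$ and a point $x$ consider the space
$$
I(x)=\{x':\ \dist(g^k(x'),g^k(x))\to0\mbox{ as }|k|\to\infty\}
$$
with the metric $\sup_k\dist(g^k(x'),g^k(x''))$. A conjugacy induces homeomorphisms between such spaces. Near $x$, the space $I(x)$ is homeomorphic to $W^s_{loc}(x)\cap W^u_{loc}(x)$. In particular, it is a manifold near $x$ if the intersection is transverse.

Let $g\in\Uu$ and let $x$ be the point given by Proposition \ref{propEx}. By the Morse lemma (valid for $C^2$ functions), $I(x)$ is homeomorphic near $x$ to the cone
$$
\{(a,b)\in\RR\times\RR^{m-2}:\ a^2=|b|^2\}.
$$
Outside the vertex this cone is a manifold of dimension $m-2$. The vertex separates it locally into four parts if $m=3$ and into two parts if $m\ge4$. So it is not a manifold, and (ii) follows.

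Let $g\in\Uu$ be of class $C^r$. By Lemma \ref{lemPert} with $j=j^u$, it is a $C^r$ limit of diffeomorphisms having such a cone at a point which is asymptotic to periodic orbits in both directions. It is also a $C^r$ limit of Kupka--Smale diffeomorphisms, which have no such points. Diffeomorphisms of these two kinds are not conjugate, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFlow}]
Since $f$ is isotopic to the identity, its suspension is a $C^\infty$ vector field on $M\times S^1$. A $C^2$-close vector field $X$ has the global section $M$, and its Poincar\'e map $g$ belongs to $\Uu$. The flow of $X$ is conjugate to the suspension of $g$ under the return time. A suspension of a homeomorphism with the shadowing property has the oriented shadowing property \cite{Tho}. For flows without rest points the oriented and standard shadowing properties are equivalent \cite{Kom}. Finally, the tangency point of $g$ gives a trajectory of $X$ along which strong transversality fails.
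\end{proof}

\section{Second-order transversality implies shadowing}\label{secSuff}

\begin{proof}[Proof of Theorem \ref{thmCrit}(i)]
Assume that $f\in\Tt\setminus\Sh$. Then for some $\ep>0$ there are $d_n$-pseudotrajectories $y^n$, $d_n\to0$, which cannot be $\ep$-shadowed. By Lemma \ref{lemBroken} we may assume that they converge to a broken trajectory $x_1,\dots,x_l$.

By Lemma \ref{lemZero} there are wandering points $x_i'\in W^s_{loc}(x_i)\cap W^u_{loc}(x_i)$ with $c(x_i')=0$ and
$$
\dist(f^k(x'_i),f^k(x_i))<\ep/2,\quad k\in\ZZ.
$$
(If $c(x_i)=0$, we take $x_i'=x_i$.) These distances tend to zero as $|k|\to\infty$. Define
$$
z^n_k=\begin{cases} f^{k-t_i}(x_i'), & |k-t_i|\le R_n,\\ y^n_k & \mbox{for all other } k.\end{cases}
$$
By \eqref{eqR}, the $z^n$ are $d_n'$-pseudotrajectories with $d_n'\to0$. They converge to the broken trajectory $x_1',\dots,x_l'$, and $\sup_k\dist(z^n_k,y^n_k)\le\ep/2+o(1)$.

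Apply Lemma \ref{lemLin} to $z^n$ and $g_n=f$. All $N_i$ are zero, so the variable $\mu$ is absent. Define a map on small bounded sequences by
$$
\Phi_n(v)_k=v_k-f_{k-1}(v_{k-1}).
$$
Then $\|\Phi_n(0)\|_\infty\le d_n'$. On a ball whose radius does not depend on $n$, the map $\Phi_n-L_n$ has Lipschitz constant at most $1/(2C)$. Put $v^0=0$ and $v^{j+1}=v^j-w^j$, where
$$
L_nw^j=\Phi_n(v^j),\qquad \|w^j\|_\infty\le C\|\Phi_n(v^j)\|_\infty.
$$
By induction, for large $n$ the iterations stay in this ball and $\|\Phi_n(v^j)\|_\infty\le 2^{-j}d_n'$. They converge to a zero $v$ of $\Phi_n$ with $\|v\|_\infty\le2Cd_n'$. The points $\exp_{z^n_k}v_k$ form a trajectory of $f$. For large $n$ it $\ep$-shadows $y^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrit}(iii)]
Assume the contrary. Then there are $\Omega$-stable $g_n\to f$ in $C^2$ and trajectories $y^n$ of $g_n$ which consist of tangency points of corank $c_n\ge1$ and carry a covector $\xi^n\ne0$ whose form $H_{\xi^n}$ has positive index less than $c_n$. We identify $\xi^n$ with the corresponding solution of $\xi^n_k=\xi^n_{k+1}A^n_k$, normalized by $\sum_k|\xi^n_k|=1$.

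The $y^n$ are pseudotrajectories of $f$ with errors tending to zero. We may assume that they converge to a broken trajectory $x_1,\dots,x_l$ of $f$. Put
$$
c=c(x_1)+\dots+c(x_l)=\dim(N_1\oplus\dots\oplus N_l).
$$
By Lemma \ref{lemLin}(i), after passing to a subsequence we have $\xi^n_{t_i}\to\xi\ne0$ for some $i$. The iterates of $\xi$ under $f$ are bounded, so $\xi\in C(x_i)$. By assumption, $H_\xi$ is positive definite on some $c$-dimensional subspace $E\subset K(x_i)$.

For $v\in E$ put $v^n_k=Df^{k-t_i}(x_i)v$ if $|k-t_i|\le R_n$, and $v^n_k=0$ otherwise. By \eqref{eqR} and exponential decay, $\|L_n(v^n,0)\|_\infty\to0$. Applying Lemma \ref{lemLin}(ii) to a basis of $E$, we get linear maps $v\mapsto(\tilde v^n,\mu^n)$ with
\begin{equation}\label{eqCorr}
L_n(\tilde v^n,\mu^n)=0,\qquad \|\tilde v^n-v^n\|_\infty=o(1)|v|.
\end{equation}

The summable solutions of $\eta_k=\eta_{k+1}A^n_k$ form a space of dimension $c_n$. Pairing such a solution with the equation in \eqref{eqCorr} gives
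$$
\sum_j\eta_{t_j}(\mu^n_{t_j})=0 .
$$
By Lemma \ref{lemLin}(i), a nonzero solution $\eta$ defines a nonzero functional on $N_1\oplus\dots\oplus N_l$. Hence the linear map $v\mapsto\mu^n$ has rank at most $c-c_n$, and its kernel $E_n\subset E$ has dimension at least $c_n$. For $v\in E_n$ the sequence $\tilde v^n$ is a bounded solution of $v_{k+1}=A^n_kv_k$. So $\tilde v^n_{t_i}$ belongs to the space $K(y^n_{t_i})$ of $g_n$.

Let us compute $H_{\xi^n}(\tilde v^n_{t_i})$ for unit vectors $v\in E_n$ by Lemma \ref{lemSeries}. The second derivatives of $g_n$ are uniformly bounded and $\sum_k|\xi^n_k|=1$. Thus the terms with $|k-t_i|>R$ contribute at most a constant times $\sup_{|k-t_i|>R}|\tilde v^n_k|^2$, which is small for large $R$ and $n$. Each of the remaining terms differs by $o(1)$ from the corresponding term for $f$, $\xi$ and $v$. Therefore
$$
H_{\xi^n}(\tilde v^n_{t_i})=H_\xi(v)+o(1)
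$$
uniformly in $v$. For large $n$ the form $H_{\xi^n}$ is positive definite on a subspace of dimension at least $c_n$, a contradiction.
\end{proof}

\section{Robust shadowing implies second-order transversality}\label{secNec}

\begin{proposition}\label{propNec}
Let $f$ and $x$ be as in Lemma \ref{lemPert}. If $\nu(x)<c(x)$, then $f$ is a $C^r$ limit of diffeomorphisms without the shadowing property.
\end{proposition}

\begin{proof}
\textit{Step 1. A definite tangency.} Take $C^2$ coordinates $(s,u)$ centered at $x$ in which $W^s_{loc}(x)=\{u=0\}$. Elements of $C(x)$ become linear functionals of $u$. Parametrize $W^u_{loc}(x)$ by pairs $(k,a)$, where $k\in K(x)$ and $a$ lies in a complement of $K(x)$ in $E^u(x)$, so that the derivative at zero is the identity. Let $U(k,a)$ be the $u$-coordinate. Then $DU(0)$ has kernel $K(x)$, its image has codimension $c=c(x)$, and
\begin{equation}\label{eqHU}
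H_\xi(k)=\xi\bigl(D^2U(0)(k,k)\bigr).
\end{equation}

Choose $\xi\ne0$ such that $H_\xi$ has positive index at most $c-1$. Then $H_\xi\le0$ on a subspace $K'\subset K(x)$ of codimension at most $c-1$. The image of $DU(0)$ has codimension $c-1$ in the hyperplane $\ker\xi$ of the $u$-space. So there is a linear map $\ell:K(x)\to\ker\xi$ with kernel $K'$ whose image meets $\im DU(0)$ only at zero. Take a vector $e$ of the $u$-space with $\xi(e)=1$, and replace $U$ by
$$
U(k,a)+\delta\,\ell(k)-\delta|k|^2e,\quad \delta>0,
$$
keeping the $s$-coordinate. The tangent space of the new submanifold is annihilated by $\xi$ and meets $E^s(x)$ along $K'$. The new form $H_\xi$ is negative definite on $K'$ (we allow $K'=0$).

For small $\delta$, Lemma \ref{lemPert} applies to the 2-jet of this submanifold. We obtain a smooth $g$, as close to $f$ as we wish, and a point $o\in W^s(p)\cap W^u(q)$ at which $H_\xi$ is negative definite on $K(o)$ for some nonzero $\xi\in C(o)$.

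\medskip
\textit{Step 2. Linearization.} Let $G$ be a power of $g$ which fixes $p$ and $q$. In a smooth chart at $p$ we have
$$
G(s,u)=(A_ss,Au),\quad |s|,|u|<2b,
$$
with norms in which $\|A_s\|<1$ and $\|A^{-1}\|<1$. Replacing $o$ by an iterate, we may assume that $o=(s_0,0)$ with $|s_0|<b$.

Let $\lambda>1$ be the smallest modulus of an eigenvalue of $A$, and let $E_0$ be an invariant line or plane corresponding to such an eigenvalue. We may assume that $\xi|_{E_0}\ne0$. Indeed, compose $g$ with a diffeomorphism which is supported near $o$ and has there the form $(s,u)\mapsto(s,Pu)$, where $P$ is a linear map close to the identity. As in the proof of Lemma \ref{lemPert}, this moves $W^u_{loc}(o)$ and preserves $W^s_{loc}(o)$. The tangency remains definite, and $\xi$ is replaced by $\xi P^{-1}$. Then we decrease $b$ and replace $o$ by a further iterate, so that the formula for $G$ is valid again. Now, as $n\to\infty$,
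\begin{equation}\label{eqRates}
\|\xi A^{-n}\|\ge\mathrm{const}\cdot\lambda^{-n},\qquad \|A^{-n}\|^2=o(\lambda^{-n}).
\end{equation}

Parametrize $W^u_{loc}(o)$ in this chart as in Step 1. Since $H_\xi$ is negative definite and $\xi\circ DU(0)=0$, there are $\kappa,C_1>0$ such that near zero
$$
\xi(U(k,a))\le-\kappa|k|^2+C_1|a|^2,\qquad |a|\le C_1\bigl(|U(k,a)|+|k|^2\bigr).
$$
The second inequality holds because $DU(0)$ is injective in the variable $a$. After decreasing $W^u_{loc}(o)$ we conclude that
\begin{equation}\label{eqSide}
\xi(u)\le C_2|u|^2\quad\mbox{for }(s,u)\in W^u_{loc}(o).
\end{equation}

\medskip
\textit{Step 3. Pseudotrajectories which are not shadowed.} Choose $w_n$ with $|w_n|=b$ and $\xi(A^{-n}w_n)=b\|\xi A^{-n}\|$, and put
$$
y^n_k=\begin{cases} G^k(o), & k<0,\\ G^k(s_0,A^{-n}w_n), & k\ge0.\end{cases}
$$
These are $d_n$-pseudotrajectories of $G$ with $d_n\to0$. Assume that $g\in\Sh$. Then $G\in\Sh$, and for large $n$ the sequence $y^n$ is $\ep_n$-shadowed by a point $(s_n,u_n)$, where $\ep_n\to0$.

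The negative semitrajectory of this point follows that of $o$, and from some moment on, independent of $n$, it stays in a small neighborhood of $q$. Hence $(s_n,u_n)\in W^u_{loc}(o)$ for large $n$. Its first $n$ iterates stay in the linear chart, so $|A^nu_n-w_n|\to0$. Consequently, for large $n$,
$$
\xi(u_n)\ge\frac b2\|\xi A^{-n}\|,\qquad |u_n|\le2b\|A^{-n}\|.
$$
By \eqref{eqRates} this contradicts \eqref{eqSide}. Thus $g\notin\Sh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrit}(ii)]
By item (i), $\Int^r(\Tt)\subset\Int^r(\Sh)\cap\OS$. The set on the right is $C^r$-open, and by Proposition \ref{propNec} it is contained in $\Tt$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLow}]
Let $f\in\Tt$ and consider a broken trajectory. Denote by $u_{i-1}=\dim E^u(x_i)$ and $u_i=\codim E^s(x_i)$ the unstable dimensions of the basic sets joined by $x_i$. By \eqref{eqDim} and \eqref{eqK}, $u_{i-1}-u_i\ge c(x_i)$ for all $i$. If $x_i$ is a tangency point, then $u_{i-1}\le m-1$ and $u_i\ge1$. Hence a broken trajectory which contains a tangency point has total corank at most $m-2$.

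If $m\le2$, there are no tangency points. If $m=3$, the total corank is at most $1$, so $\Tt$ is $C^2$-open by Theorem \ref{thmCrit}(iii). In this dimension \eqref{eqT} holds at a tangency point exactly when $c=1$, $\dim K=2$ and $H_\xi$ has signature $(1,1)$. It remains to apply Theorem \ref{thmCrit}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPalis}]
At a point of homoclinic tangency the left-hand side of \eqref{eqDim} is zero. On one of the connections of a heterodimensional cycle it is negative. In both cases $c(x)>0$ and $\dim K(x)\le c(x)$. So \eqref{eqK}, and hence \eqref{eqT}, fails, and Proposition \ref{propNec} applies.
\end{proof}

\begin{proof}[Proof of Remark \ref{remHolder}]
Take a smooth chart centered at a tangency point $x$, a covector $\xi\in C(x)$ and a vector $e$ with $\xi(e)=1$. Let $\chi$ be a bump function equal to $1$ near zero, and put $h(y)=y-R\chi(y/\rho)|y|^2e$. For fixed $R$ we have $h\to\id$ in $C^{1+\alpha}$ as $\rho\to0$. For small $\rho$ the diffeomorphism $h\circ f$ is $\Omega$-stable and has the tangency point $x$ with the form $H_\xi(v)-2R|v|^2$. If $R$ is large, this form is negative definite, so $\nu(x)=0$. Now apply Proposition \ref{propNec}.
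\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemSeries}}
Let $\gamma$ be a $C^2$ curve through $x$ with velocity $v$, and let $a_k$ be the second derivative at zero of $\exp^{-1}_{y_k}\circ f^k\circ\gamma$. Then $a_{k+1}=A_ka_k+D^2f_k(0)(v_k,v_k)$, and so
$$
\xi_{k+1}(a_{k+1})-\xi_k(a_k)=\xi_{k+1}\bigl(D^2f_k(0)(v_k,v_k)\bigr).
$$
Local stable manifolds of points of $\Omega$ have uniformly bounded curvature, and $\xi_k$ vanishes on $E^s(y_k)$. Hence for $\gamma=\gamma_s$ we have $\xi_k(a_k)=O(|\xi_k||v_k|^2)\to0$ as $k\to+\infty$. Summing over $k\ge0$, we obtain $-\xi(\gamma_s''(0))$. In the same way the sum over $k<0$ equals $\xi(\gamma_u''(0))$.

\subsection{Proof of Lemma \ref{lemZero}}
We use the following result of Agrachev and Sachkov \cite[Chapter 20]{AS}.

\medskip
\textit{Let $Q:\RR^N\to\RR^c$ be a homogeneous quadratic map such that, for every nonzero linear functional $\xi$, the form $\xi\circ Q$ has negative index at least $c$. Then there is $v$ such that $Q(v)=0$ and $DQ(v)$ is surjective.}
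\medskip

For $c=1$, the only case needed in Theorems \ref{thmMain} and \ref{thmFlow}, this is an elementary property of indefinite forms.

Let $U(k,a)$ be as in Step 1 of the proof of Proposition \ref{propNec}, and let $\pi$ be a projection of the $u$-space onto $\im DU(0)$. By the implicit function theorem, the equation $\pi U(k,a)=0$ has a $C^2$ solution $a=a(k)$ with $a(0)=0$, $Da(0)=0$. The map
$$
\Psi(k)=U(k,a(k))
$$
takes values in the $c(x)$-dimensional space $\ker\pi$. Its zeros correspond to points of $W^s_{loc}(x)\cap W^u_{loc}(x)$, and its regular zeros correspond to transverse intersections. We have $\Psi(0)=0$ and $D\Psi(0)=0$. By \eqref{eqHU}, the quadratic map $Q(k)=D^2\Psi(0)(k,k)$ satisfies $\xi\circ Q=H_\xi$ for $\xi\in C(x)$.

By \eqref{eqT} and the quoted result, $Q$ has a regular zero $v$. As $t\to0$, the maps $k\mapsto2t^{-2}\Psi(tk)$ converge to $Q$ in $C^1$ on bounded sets. So for small $t$ they have regular zeros $k_t$ close to $v$. The points $tk_t$ are regular zeros of $\Psi$ which tend to $0$.

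\subsection{Proof of Lemma \ref{lemBroken}}
Choose small disjoint compact neighborhoods $U_j$ of the basic sets such that $f(U_j)\cap U_{j'}=\emptyset$ for $j\ne j'$ and the maximal invariant subset of $U_j$ is the corresponding basic set. Call $k$ exceptional if $y^n_k$ lies in the interior of none of the $U_j$.

The number of exceptional indices is bounded for large $n$. Otherwise, along a subsequence, there would be two of them with points at distance tending to zero. A limit of these points would be chain recurrent and would lie outside $\Omega$.

Pass to a subsequence along which the exceptional indices split into $l$ groups of bounded diameter, with distances between the groups tending to infinity. Choose an index $t_i$ in the $i$-th group, and pass to a further subsequence so that $y^n_{t_i}\to x_i$. The points $x_i$ are wandering. Between two consecutive groups, as well as before the first and after the last one, the pseudotrajectory stays in a single $U_j$. We may assume that $j$ does not depend on $n$. Hence $x_1,\dots,x_l$ is a broken trajectory. If $|k_n-t_i|\to\infty$ for all $i$, then every limit point of $y^n_{k_n}$ has its whole trajectory in one of the $U_j$, and so belongs to $\Omega$.

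\subsection{Proof of Lemma \ref{lemLin}}
For a sequence of covectors $\xi$ let $(L_n^*\xi)_k$ consist of $\xi_k-\xi_{k+1}A^n_k$ and, if $k=t_i$, of the restriction $-\xi_k|_{N_i}$. We first show that there is $C_0$ such that, for large $n$ and all bounded $\xi$,
\begin{equation}\label{eqInf}
\|\xi\|_\infty\le C_0\|L_n^*\xi\|_\infty .
\end{equation}
Otherwise, along a subsequence, there are $\xi^n$ and $k_n$ with $\|\xi^n\|_\infty=1$, $|\xi^n_{k_n}|\ge1/2$ and $\|L_n^*\xi^n\|_\infty\to0$. Shift the indices by $k_n$ and pass to a limit. We get a nonzero bounded solution of $\xi_k=\xi_{k+1}A_k$ along a trajectory of $f$. If $|k_n-t_i|\to\infty$ for all $i$, this trajectory lies in $\Omega$, which contradicts hyperbolicity. Otherwise we may assume that it is the trajectory of some $x_i$. Then the value of the solution at $x_i$ belongs to $C(x_i)$ and vanishes on $N_i$, so it is zero. This proves \eqref{eqInf}.

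Fix $j\in\ZZ$ and a small $\beta>0$, and put $\xi'_k=e^{-\beta|k-j|}\xi_k$. Since the operators $A^n_k$ are uniformly bounded,
$$
\bigl|(L_n^*\xi')_k-e^{-\beta|k-j|}(L_n^*\xi)_k\bigr|\le C_1\beta\|\xi'\|_\infty ,
$$
where $C_1$ does not depend on $n$, $j$, $\beta$. If $C_0C_1\beta\le1/2$, then \eqref{eqInf} applied to $\xi'$ gives
$$
|\xi_j|\le\|\xi'\|_\infty\le2C_0\sum_ke^{-\beta|k-j|}|(L_n^*\xi)_k| .
$$
Summing over $j$, we obtain (i). Thus $L_n^*$ is uniformly bounded below on $\ell^1$. Its adjoint is the operator $L_n$ on $\ell^\infty$, and (ii) follows from the Hahn--Banach theorem.

\subsection{Proof of Lemma \ref{lemPert}}
Take a small ball $B$ around $x$. Any two 2-jets of submanifolds which are close to a given 2-jet at $x$ are related by a diffeomorphism supported in $B$ and $C^\infty$-close to the identity. Indeed, write the jets in a smooth chart as graphs of quadratic polynomials $P_1$, $P_2$ over a fixed plane, with base points $a_1$, $a_2$, and cut off the map
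$$
(a,b)\mapsto\bigl(a+a_2-a_1,\ b+P_2(a+a_2-a_1)-P_1(a)\bigr).
$$

The discs $W^s_{loc}(x)$ and $W^u_{loc}(x)$ are $C^2$ limits of discs in stable and unstable manifolds of periodic points $p$ and $q$. For $f\in\OS$ this follows from the density of periodic points in $\Omega$, and in the other case there is nothing to prove. Approximate $f$ in $C^r$ by a $C^\infty$ diffeomorphism $g_0$ for which the continuation of $p$ is nonresonant. This is possible because nonresonance is a countable intersection of open dense conditions. We get discs $D^s\subset W^s(p)$ and $D^u\subset W^u(q)$ of $g_0$ which are arbitrarily $C^2$-close to the original ones.

If $B$ and the discs were chosen small enough, then the orbits of $p$ and $q$ and the sets $g_0^k(D^s)$, $g_0^{-k}(D^u)$, $k\ge1$, do not meet $B$. For $f\in\OS$ this holds because $x$ is not chain recurrent. In the other case it holds because the trajectory of $x$ accumulates only on two periodic orbits. Therefore, for any diffeomorphism $h$ supported in $B$, the discs $D^s$ and $h(D^u)$ lie in the stable manifold of $p$ and the unstable manifold of $q$ for $h\circ g_0$.

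Take a point $o\in D^s$ close to $x$ and a diffeomorphism $h_1$, close to the identity, which takes $j^s$ to the 2-jet of $D^s$ at $o$. The jet $h_1(j)$ is close to $j^u$. So some $h$, supported in $B$ and $C^\infty$-close to the identity, takes a 2-jet of $D^u$ to $h_1(j)$. Put $g=h\circ g_0$.

\subsection{Proof of Lemma \ref{lemPly}}
We recall the construction of the Plykin attractor from \cite[Section 17.2]{Katok}. Take a hyperbolic automorphism of $\TT^2$ given by a symmetric matrix with eigenvalues $\lambda>1>\lambda^{-1}>0$ which fixes the four fixed points of the involution $x\mapsto-x$. Perform Smale's DA modification at these four points, symmetrically with respect to the involution. The modification moves points only along the stable lines and turns the four points into sources. By a further change of the same kind in small repelling neighborhoods, we make the map a homothety with ratio $\lambda$ near each source. The rest of the chain recurrent set is a one-dimensional hyperbolic attractor. Its basin is the complement of the sources, and its stable manifolds lie in the stable lines.

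The quotient of $\TT^2$ by the involution is a sphere. Near each source it has the chart $w=\zeta^2$, where $\zeta$ is a complex coordinate on the torus. In this chart the induced map is $w\mapsto\lambda^2w$. The unstable line of the automorphism through the source projects to a ray which is transverse to the stable foliation. Remove one source, and identify the rest of the sphere with $\RR^2$ by a diffeomorphism equal to $1/w$ near this source. We get a diffeomorphism $g$ of the plane which equals $\theta\id$, $\theta=\lambda^{-2}$, outside a disc. It has three sources and an attractor $\Lambda$, and the far part of some ray lies in the basin of $\Lambda$ and is transverse to the stable foliation.

By Smale's theorem \cite{Sm59} there is a smooth isotopy $g_t$, with $g_0=g$ and $g_1=\theta\id$, which is constant outside a disc. Let $\beta:\RR^{m-2}\to[0,1]$ be a smooth function equal to $0$ near the origin and to $1$ outside a ball, and put
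$$
F(x,y)=\bigl(g_{\beta(y)}(x),\theta y\bigr),\quad x\in\RR^2,\ y\in\RR^{m-2}.
$$
Property (i) holds, with the isotopy obtained by replacing $\beta$ by $(1-t)\beta+t$. Every trajectory approaches the plane $y=0$, and near this plane $F=g\times\theta\id$. The unstable manifolds of the three fixed points are open in the plane, that of any point of $\Lambda$ lies in $\Lambda$, and all stable manifolds contain the $y$-directions there. This gives (ii).

Finally, the two conditions in (iii) hold on a compact fundamental segment of the ray, and hence in a neighborhood of this segment. Far from the origin they are invariant under multiplication by $\theta^{-1}$. So they hold in the far part of an open cone around the ray.

\end{document}
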